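\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Turk's head knots with covers bounding rational homology balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Aceto, Meier, A.\,N.~Miller, M.~Miller, Park and Stipsicz states that four Turk's head knots and $8_{17}\#8_{17}^r$ generate a subgroup $(\Z_2)^5$ of the concordance group, and that all their prime power cyclic branched covers bound rational homology balls. We give a simpler proof. The linking form is never computed and no factorization algorithm is needed. Each Turk's head knot is obstructed by two simple roots in a field of order $p^2$, which can be checked by hand.
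\end{abstract}
\maketitle

\section{Introduction}

Write $\Sigma_q(K)$ for the $q$-fold cyclic cover of $S^3$ branched over a knot $K$. When $q$ is a prime power this is a rational homology sphere, and it bounds a rational homology ball if $K$ is slice. These covers define a homomorphism
\[
\varphi\colon \mathcal C\to\prod_{q\text{ a prime power}}\Theta^3_\Q,\qquad [K]\mapsto([\Sigma_q(K)])_q,
\]
from the smooth concordance group to a product of rational homology cobordism groups.

The map $\varphi$ is not injective. Kirk and Livingston \cite{KL2} proved that $J=8_{17}\#8_{17}^r$ is not slice, where $r$ denotes reversal, and this knot lies in the kernel. Aceto, Meier, A.\,N.~Miller, M.~Miller, Park and Stipsicz \cite{AMMMPS} considered examples of another kind. For $n$ prime to $3$, let $K_n$ be the Turk's head knot obtained by closing the three-braid $(\sigma_1\sigma_2^{-1})^n$. They obtained the first statement below for prime powers $n$. The second is their main theorem.

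\begin{thm}\label{thm:kernel}
If $n$ is odd and prime to $3$, then $[K_n]\in\ker\varphi$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{AMMMPS}}]\label{thm:main}
The knots $K_7$, $K_{11}$, $K_{17}$, $K_{23}$ and $J$ generate a subgroup of $\ker\varphi$ isomorphic to $(\Z_2)^5$.
\end{thm}

Livingston \cite{Liv} has since found a subgroup $(\Z_2)^\infty$ of $\ker\varphi$. It is built from satellites of $8_{17}$ and gives no information about the $K_n$. To our knowledge \cite{AMMMPS} contains the only earlier argument for Theorem~\ref{thm:main}; see the survey \cite{DS}, and see \cite{Bre,DG} for related machine computations. That argument passes from a Seifert matrix to the Blanchfield pairing and then to the linking form of $\Sigma_3(K_n)$. It transfers characters to a Wirtinger presentation, and then computes and factors polynomials of degree up to $42$ by machine. For $K_7$ it relies on Sartori's computation of $170$ twisted Alexander polynomials \cite{Sar}.

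We keep three ideas from \cite{AMMMPS}: the use of the triple cover, the sorting of metabolizers into two orbits, and the separation of the summands by primes. The rest is replaced as follows.
\begin{enumerate}
\item The characters are the quadratic polynomials on $\Z_n$ with values in a small module. An orientation-reversing symmetry locates the metabolizers, so the linking form need not be computed.
\item For one orbit the twisted polynomial is an explicit product of quadratics. For the other it is $d(s)d(-s)$, where $d$ is a $2\times2$ determinant given by a scalar recursion.
\item Herald, Kirk and Livingston \cite{HKL} test for norms by factoring modulo a split prime. We reduce modulo a prime fixed by complex conjugation, where one simple root is enough.
\end{enumerate}
The knot $K_7$ is treated along with the others. A finite calculation remains, namely a recursion of at most eleven steps in a finite field. It is recorded in Appendix~\ref{sec:data}. Like \cite{AMMMPS}, we quote the Kirk--Livingston slicing obstruction and the fact that $J$ is not slice.

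\begin{rem}
By Proposition~\ref{prop:plus}, a character vanishing on the rotation-invariant metabolizer has a twisted polynomial whose irreducible factors have degree at most two. Table~1 in the arXiv version of \cite{AMMMPS} lists irreducible factors of degrees $8$, $16$ and $29$ for such characters. We have not been able to reconcile those entries with the proposition. No computation from \cite{AMMMPS} is used here.
\end{rem}

Section~\ref{sec:balls} contains the proof of Theorem~\ref{thm:kernel}, and Section~\ref{sec:twisted} that of Theorem~\ref{thm:main}.

\section{Rational homology balls from involutions}\label{sec:balls}

Theorem~\ref{thm:kernel} follows from two propositions. The first is a variant of a construction of Kawauchi \cite{Kaw}; compare also \cite{Sim}. We apply it directly to the branched cover.

\begin{prop}\label{prop:involution}
If a rational homology $3$-sphere $Y$ has a smooth orientation-reversing involution $\tau$ with exactly two fixed points, then $Y$ bounds a smooth rational homology ball.
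\end{prop}

\begin{proof}
Divide $Y\times[-1,1]$ by the orientation-preserving involution $(y,x)\mapsto(\tau y,-x)$. The quotient has boundary $Y$, and it is rationally acyclic because it deformation retracts to $Y/\tau$. It has two singular points, with neighborhoods that are cones on $\mathbb{RP}^3$. Remove these cones and identify the two copies of $\mathbb{RP}^3$ by an orientation-reversing diffeomorphism. The result is a smooth oriented manifold with boundary $Y$, with $b_1=1$ and Euler characteristic $-1$. Surgery on a rationally essential circle makes $b_1=0$ and the Euler characteristic $1$. Then $b_3=0$ by duality, and so $b_2=0$.
\end{proof}

The second proposition and its proof come from \cite{AMMMPS}.

\begin{prop}\label{prop:switch}
If $n$ and $q$ are prime to $3$, then $\Sigma_q(K_n)\cong\Sigma_n(K_q)$.
\end{prop}

\begin{proof}
The closure of $\sigma_1\sigma_2^{-1}$ and its axis form the two-bridge link $6^2_2$. The manifolds in question are the $\Z_q\times\Z_n$ and $\Z_n\times\Z_q$ branched covers of this link, and the components of a two-bridge link can be exchanged.
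\end{proof}

Draw $K_n$ along the equator of a round $S^2\subset S^3$, with $2n$ evenly spaced crossings lying alternately above and below the equator. The middle strand meets the equator halfway between consecutive crossings. Rotate $S^2$ by $\pi$ about one of these points and reflect $S^3$ in $S^2$. This is an orientation-reversing involution $\tau$ preserving $K_n$, and its two fixed points lie on $K_n$. It reverses $K_n$, so $2[K_n]=0$ in $\mathcal C$.

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Let $q$ be a prime power. Applying Proposition~\ref{prop:switch} if $q$ is even, we can write the rational homology sphere $\Sigma_q(K_n)$ as $\Sigma_a(K_b)$ with $a$ odd. The involution $\tau$ of $(S^3,K_b)$ preserves the homology class of the meridian, so its lifts commute with the deck transformations. Together they form an abelian group of order $2a$. As $a$ is odd, one lift is an involution. Its fixed points are the two points lying over those of $\tau$, and Proposition~\ref{prop:involution} applies.
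\end{proof}

\begin{rem}
The proof uses only the exchange of components and the involution $\tau$. Both are present for the larger family $K_{m,n}$ of \cite[Figures 1 and 2]{AMMMPS}. So it also gives $[K_{m,n}]\in\ker\varphi$ for all odd $n$ prime to $2m+1$, which includes \cite[Theorem 1.1]{AMMMPS}.
\end{rem}

\section{Sliceness obstructions from simple roots}\label{sec:twisted}

Throughout this section $n\in\{7,11,17,23\}$, $\xi=e^{2\pi i/n}$ and $\Lambda=\Q(\xi)[T^{\pm1}]$. A bar denotes the involution of $\Lambda$ inverting $\xi$ and $T$.

We use the standard description of characters by labelings of a diagram \cite[Sections 5--7]{HKL}. Let $A=\Z_n^3/\langle(1,1,1)\rangle$, with coordinates indexed by $i\in\Z_3$, and let $t$ act on $A$ by $(t\psi)_i=\psi_{i+1}$. Let $V\cong\Lambda^3$ be the module of functions $f\colon\Z\to\Lambda$ with $f(i+3)=Tf(i)$. For $\psi\in A$ define $R(\psi)\in GL(V)$ by
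\[
(R(\psi)f)(i)=\xi^{\psi_i-\psi_{i+1}}f(i+1).
\]
Then $R(\psi)R(\psi')R(\psi)^{-1}=R(\psi+t(\psi'-\psi))$. Consider the labelings of the arcs of a diagram of $K$ by elements of $A$ for which $R$ defines a representation of the knot group. Modulo constant labelings, these correspond linearly and bijectively to the characters $\chi\colon H_1(\Sigma_3(K))\to\Z_n$. The character is read from the action of the index three subgroup on $f(0)$ at $T=1$, and $t$ corresponds to a generating deck transformation.

The \emph{twisted Alexander polynomial} $\Delta_{K,\chi}$ is the order of the $\Lambda$-module $H_1(S^3\smallsetminus K;V)$. An \emph{invariant metabolizer} is a subgroup of $H_1(\Sigma_3(K))$ which is preserved by the deck group and equals its orthogonal complement under the linking form.

\begin{thm}[{\cite{KL1}; see \cite[Section 8]{HKL}}]\label{thm:KL}
If $K$ is slice, there is an invariant metabolizer $P$ with the following property. For every nonzero $\chi\colon H_1(\Sigma_3(K))\to\Z_n$ vanishing on $P$, there is $f\in\Lambda$ such that $\Delta_{K,\chi}=(T-1)f\bar f$ up to a unit.
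\end{thm}

Write $f\sim g$ if $f/g$ is a unit of $\Lambda$ times a product of integer powers of the polynomials $T-\xi^k$. To rule out $\Delta_{K,\chi}\sim f\bar f$, take
\begin{equation}\label{eq:primes}
(n,p,c)=(7,13,-3),\quad(11,43,9),\quad(17,67,15),\quad(23,137,-19).
\end{equation}
In each case $p\equiv-1\pmod n$, and $x^2-cx+1$ is an irreducible factor of the $n$th cyclotomic polynomial modulo $p$. Thus
\[
\F=\F_p[\xi]/(\xi^2-c\xi+1)
\]
is the residue field of $\Z[\xi]$ at a prime fixed by conjugation. Any nonzero $f\in\Lambda$ can be multiplied by a constant so that it has a nonzero reduction in $\F[T^{\pm1}]$. Up to scalars, this reduction is well defined and multiplicative.

\begin{defn}
A point $T_0\in\F$ is \emph{admissible} if $T_0\overline{T_0}=1$ and $T_0^n\ne1$. A nonzero $f\in\Lambda$ is \emph{obstructed} if its reduction has an admissible root of odd multiplicity.
\end{defn}

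Being obstructed is unaffected by $\sim$, by multiplication by a nonzero square, and by the substitution $T\mapsto T^{-1}$.

\begin{lem}\label{lem:norm}
No polynomial $f\bar f$ is obstructed.
\end{lem}

\begin{proof}
The multiplicity of an admissible $T_0$ in the reduction of $\bar f$ is the multiplicity of $1/\overline{T_0}=T_0$ in the reduction of $f$.
\end{proof}

\subsection{Characters and metabolizers}

For $j\in\Z_n$, let $(y_j,x_{j-1},x_j)$ be the Wirtinger generators entering the $j$th copy of $\sigma_1\sigma_2^{-1}$. The first crossing changes this triple to $(y_{j+1},y_j,x_j)$, and the second changes it to $(y_{j+1},x_j,x_{j+1})$. The Wirtinger relations say that the product $w$ of the triple never changes. Eliminating $y_j=x_jx_{j+1}x_j^{-1}$ gives
\begin{equation}\label{eq:group}
\pi_1(S^3\smallsetminus K_n)=\langle\, w,\ x_j\mid w=x_jx_{j+1}x_j^{-1}x_{j-1}x_j,\ j\in\Z_n\,\rangle.
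\end{equation}

\begin{lem}\label{lem:characters}
We have $H_1(\Sigma_3(K_n))\cong\Z_n^4$. Its characters are the $\chi(u,v)$ with $u,v\in A$, where $\chi(u,v)$ gives $x_j$ the label $\psi(j)=uj+vj^2$.
\end{lem}

\begin{proof}
Label $x_j$ by $\psi(j)$, normalized by $\psi(0)=0$. The word on the right of the $j$th relation multiplies $f(i)$ by $T\xi^{\delta_{i+1}-\delta_{i+2}}$, where $\delta=\psi(j+1)-2\psi(j)+\psi(j-1)$. So the relations hold exactly when $\delta$ is independent of $j$, that is, when $\psi(j)=j\psi(1)+\binom j2\delta$. The same is true for characters and labels taken modulo any integer in place of $n$. Since $n$ is odd, such a sequence has period $n$ exactly when $n\delta=n\psi(1)=0$. Hence every character is killed by $n$, and there are $n^4$ of them.
\end{proof}

Let $\rho$ be the rotation by $\pi/n$ about the braid axis, followed by reflection in the plane of the equator. It preserves $K_n$, and it acts by $x_j\mapsto y_j^{-1}$ and $y_j\mapsto x_{j-1}^{-1}$. Under $\chi(u,v)$ the label of $y_j$ is $(u+2tv)j+vj^2$ plus a constant. Put $\psi^*_i=\psi_{-i}$. Reindexing $V$ by $i\mapsto-i$ turns $R(\psi)^{-1}$ into $R(\psi^*)$ and $T$ into $T^{-1}$. Therefore
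\begin{equation}\label{eq:rho}
\rho^*\chi(u,v)=\chi(u^*+2t^{-1}v^*,\,v^*),\qquad(\rho^*)^2\chi(u,v)=\chi(u-2v,\,v),
\end{equation}
and $\Delta_{K_n,\rho^*\chi}(T)\sim\Delta_{K_n,\chi}(T^{-1})$. Set
\[
e=(1,0,-2)\in A,\qquad\chi_+=\chi(e,0),\qquad\chi_-=\chi(t^{-1}e,e).
\]

\begin{prop}\label{prop:metabolizers}
For every invariant metabolizer $P\le H_1(\Sigma_3(K_n))$, some character vanishing on $P$ is carried to $\chi_+$ or $\chi_-$ by a power of $\rho^*$.
\end{prop}

\begin{proof}
The characters vanishing on $P$ form a $t$-invariant subgroup $P^\circ\le A^2$ of order $n^2$. It is isotropic for the dual of the linking form.

Suppose $n=7$. Then $t$ has eigenvalues $2$ and $4$ on $A$, with $te=2e$, and $\rho^*$ exchanges the two eigenspaces in $A^2$. Since $P^\circ$ contains an eigenvector, we may assume that it contains a nonzero $\chi(\alpha e,\beta e)$. If $\beta=0$, a multiple of it is $\chi_+$. Otherwise scale to make $\beta=1$, and use $(\rho^*)^2$ to make $\alpha=4$. This gives $\chi_-$.

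In the other cases $n\equiv2\pmod3$. So $E=\Z_n[t]/(t^2+t+1)$ is a field, with conjugation $t\mapsto t^{-1}$, and $P^\circ$ is a line in the $E$-plane $A^2$. The line $v=0$ contains $\chi_+$. Every other line has the form $u=\kappa v$. Let $\Omega\subset E$ be the set of slopes $\kappa$ of isotropic lines.

The dual linking form is symmetric, nonsingular and $t$-invariant, so it is the trace of a nonsingular Hermitian form over $E$. A Hermitian plane over $E$ has $n+1$ isotropic lines, so $|\Omega|\le n+1$. Since $\rho$ lifts to a diffeomorphism of $\Sigma_3(K_n)$, it permutes these lines. By \eqref{eq:rho}, $\Omega$ is preserved by
\[
\kappa\mapsto\kappa-2\qquad\text{and}\qquad\kappa\mapsto\bar\kappa+2t^{-1}.
\]
The first map shows that $\Omega$ is a single coset $\lambda t^{-1}+\Z_n$ with $\lambda\in\Z_n$. As $t=-1-t^{-1}$, the second gives $\lambda=2-\lambda$, so $\lambda=1$. A power of $(\rho^*)^2$ now carries $P^\circ$ to the line $u=t^{-1}v$, which contains $\chi_-$.
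\end{proof}

\subsection{The two twisted polynomials}

Fix $\chi=\chi(u,v)$, and lift $u$ and $v$ to $\Z_n^3$. Put $q_i=\xi^{2(v_i-v_{i+1})}$, and define operators on functions $g\colon\Z_n\to\Lambda$ by
\[
(X_ig)(j)=\xi^{\psi_i(j+1)-\psi_i(j)}g(j+1).
\]
They satisfy $X_{i+1}X_i=q_iX_iX_{i+1}$.

\begin{lem}\label{lem:fox}
Up to $\sim$, the polynomial $\Delta_{K_n,\chi}$ is the determinant of the linear system
\begin{equation}\label{eq:fox}
g_{i-1}+\bigl(X_i+q_iX_{i+1}^{-1}-X_iX_{i+1}^{-1}\bigr)g_i+q_ig_{i+1}=0\qquad(i=0,1,2)
\end{equation}
in the unknowns $g_0,g_1,g_2\in\Lambda^n$, where $g_{i+3}=Tg_i$.
\end{lem}

\begin{proof}
Delete the column of $w$ from the twisted Fox matrix of \eqref{eq:group}. By \cite[Section 4]{KL1}, the determinant of the remaining matrix, divided by $\det(w-1)$, is $\Delta_{K_n,\chi}$ divided by the order of the twisted $H_0$. Both denominators are $\sim1$, since $w$ acts diagonally with entries $T\xi^k$ and the cube of a meridian acts as $T$.

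Write $R_j=R(\psi(j))$. After multiplication by $R_j^{-1}$, the $j$th row of the matrix sends $(f_j)\in V^n$ to
\[
R_j^{-1}f_j+f_{j+1}+R_{j+1}R_j^{-1}\,(f_{j-1}-f_j+R_{j-1}f_j).
\]
Substitute $f_j(i)=\xi^{\psi_i(j)}g_i(j)$, evaluate at $i$, and divide by $\xi^{\psi_i(j)}$. The five terms become the five terms of \eqref{eq:fox}, in the same order.
\end{proof}

When $v=0$ we obtain a product formula, like that of Murasugi \cite{Mur} for periodic knots. Write $[z]=z+z^{-1}$ and
\[
\theta(z_0,z_1,z_2)=4-[z_0]-[z_1]-[z_2]-[z_0z_1z_2]+[z_0z_1]+[z_1z_2]+[z_2z_0].
\]

\begin{prop}\label{prop:plus}
For $\chi=\chi(u,0)$ we have
\[
\Delta_{K_n,\chi}\sim\prod_{k\in\Z_n}\Bigl(T+T^{-1}-\theta(\xi^{k+u_0},\xi^{k+u_1},\xi^{k+u_2})\Bigr).
\]
In particular, $\Delta_{K_n,0}$ is a square up to $\sim$.
\end{prop}

\begin{proof}
Here $q_i=1$, and the function $j\mapsto\xi^{kj}$ is an eigenvector of $X_i$ with eigenvalue $z_i=\xi^{k+u_i}$. So \eqref{eq:fox} splits into $n$ blocks of size three. With $H_i=z_i+z_{i+1}^{-1}-z_iz_{i+1}^{-1}$, the determinant of a block is
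\[
T+T^{-1}+H_0H_1H_2-H_0-H_1-H_2=T+T^{-1}-\theta(z_0,z_1,z_2).
\]
If $u=0$, the factors for $k$ and $-k$ agree, and the factor for $k=0$ is $(T-1)^2/T$.
\end{proof}

For $\chi_-$, introduce a variable $s$ with $T=\xi^{-4}s^2$, and consider the equations
\begin{align}
(\xi^{2k}-1)\,b_k&=a_k+s^{-1}a_{-k-1},\tag{I$_k$}\\
a_{k+1}&=a_k+b_k+s\,\xi^{-8k-5}\,b_{-k}.\tag{II$_k$}
\end{align}
Put $m=(n-1)/2$. Start from $a_0$ and $a_1$, and set $a_{-1}=-sa_0$, which is (I$_0$). For $k=1,\dots,m$ in turn, solve
\[
(\mathrm I_{-k}),\ (\mathrm{II}_{-k}),\ (\mathrm I_k),\ (\mathrm{II}_k)\qquad\text{for}\qquad b_{-k},\ b_k,\ a_{-k-1},\ a_{k+1},
\]
in that order. Then $a_{-m-1}-a_m$ and $a_{m+1}-a_{-m}$ are linear forms in $(a_0,a_1)$. Let $d(s)\in\Z[\xi,\tfrac1n][s^{\pm1}]$ be their determinant.

The next formula is a twisted analogue of the Hartley--Kawauchi factorization for strongly negative-amphichiral knots \cite{HK}.

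\begin{prop}\label{prop:minus}
We have $\Delta_{K_n,\chi_-}\sim d(s)\,d(-s)$.
\end{prop}

\begin{proof}
Take $\psi(j)=(j^2-3j,\ 0,\ -2j^2-j)$, so that $(q_0,q_1,q_2)=(\xi^2,\xi^4,\xi^{-6})$. Let $g[k]$ denote the coordinates of $g$ in the basis of functions $j\mapsto\xi^{k^2+3k+2jk}$, $k\in\Z_n$. Then
\[
(X_0g)[k]=\xi^{-6}g[k-1],\qquad(X_1g)[k]=\xi^{2k}g[k],\qquad(X_2g)[k]=\xi^{6k+11}g[k+2].
\]
Adjoin the unknowns $h_i=g_{i-1}+X_ig_i$. Multiplied by $q_i^{-1}X_{i+1}$, equation \eqref{eq:fox} reads $X_ig_i=q_i^{-1}X_{i+1}h_i+h_{i+1}$. So, up to a unit, we want the determinant of the system
\begin{align*}
h_2&=g_1+X_2g_2, & X_0g_0&=\xi^{-2}X_1h_0+h_1,\\
X_1g_1&=\xi^{-4}X_2h_1+h_2, & X_2g_2&=\xi^6X_0h_2+Th_0,\\
h_0&=T^{-1}g_2+X_0g_0, & h_1&=g_0+X_1g_1.
\end{align*}
Make the invertible change of variables
\[
(X_2g_2)[k]=a_k,\quad g_1[k]=b_k,\quad h_1[k]=s^{-1}\xi^{5-6k}a'_{1-k},\quad h_0[k]=s^{-1}\xi^{7-8k}b'_{1-k}.
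\]
The first row eliminates $h_2$ and $g_0$:
\[
h_2[k]=a_k+b_k,\qquad(X_0g_0)[k]=s^{-1}\xi^{5-6k}(a'_{1-k}+b'_{1-k}).
\]
The equations of the second row, in coordinates $k$ and $k+1$ respectively, become
\[
(\xi^{2k}-1)b_k=a_k+s^{-1}a'_{-k-1},\qquad a_{k+1}=a_k+b_k+s\,\xi^{-8k-5}b'_{-k}.
\]
Those of the third row, in coordinates $1-k$ and $-k$, become the same two equations with primed and unprimed letters exchanged. Taking sums and differences splits the system in two. The unknowns $(a+a',b+b')$ satisfy (I$_k$) and (II$_k$) for $k\in\Z_n$, and $(a-a',b-b')$ satisfy these equations with $-s$ in place of $s$.

It remains to find the determinant of the first half. Index its equations by $-m\le k\le m$, and treat $a_{-m-1}$ and $a_{m+1}$ as new unknowns, subject to $a_{-m-1}=a_m$ and $a_{m+1}=a_{-m}$. The unknown $b_0$ occurs only in (II$_0$), with coefficient $1+\xi^{-5}s$. On the other equations, the recursion defining $d$ is Gaussian elimination with pivots that are units of $\Q(\xi)[s^{\pm1}]$. So the determinant is a unit times $(1+\xi^{-5}s)d(s)$. Finally, $(1+\xi^{-5}s)(1-\xi^{-5}s)=1-\xi^{-6}T\sim1$.
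\end{proof}

\subsection{Proof of the main theorem}

\begin{prop}\label{prop:obstructed}
The polynomials $\Delta_{K_n,\chi_+}$ and $\Delta_{K_n,\chi_-}$ are obstructed.
\end{prop}

\begin{proof}
We use the values in Table~\ref{tab:roots}, for which see Appendix~\ref{sec:data}.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c||c||c|c|c|}
\hline
$n$&$p$&$\theta_*$&$s_0$&$s_0\,d'(s_0)$&$d(-s_0)$\\
\hline
$7$&$13$&$3$&$5+2\xi$&$-3-4\xi$&$6+2\xi$\\
$11$&$43$&$6$&$3-14\xi$&$12-16\xi$&$-5-18\xi$\\
$17$&$67$&$-6$&$-13-27\xi$&$-25-8\xi$&$10-12\xi$\\
$23$&$137$&$3$&$23-5\xi$&$-68+67\xi$&$66+21\xi$\\
\hline
\end{tabular}
\vspace{2mm}
\caption{Values in $\F$. In each row $s_0\overline{s_0}=-1$ and $d(s_0)=0$.}\label{tab:roots}
\end{table}

The number $\theta_*$ occurs exactly once among the $n$ values $\theta(\xi^{k+1},\xi^k,\xi^{k-2})\in\F_p$, and it is not of the form $[\xi^k]$. The discriminant $\theta_*^2-4$ is $5$ for $p=13,137$ and $32$ for $p=43,67$, so it is not a square modulo $p$. Hence the roots of $T^2-\theta_*T+1$ are distinct, conjugate and admissible. By Proposition~\ref{prop:plus}, they are simple roots of the reduction of $\Delta_{K_n,\chi_+}$.

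The table also shows that $s_0$ is a simple root of the reduction of $d(s)d(-s)$. As a Laurent polynomial in $T$, this reduction therefore has a simple root at $T_0=\xi^{-4}s_0^2$. We have $T_0\overline{T_0}=(s_0\overline{s_0})^2=1$. If $T_0^n=1$, then $s_0=\pm\xi^k$ for some $k$, contradicting $s_0\overline{s_0}=-1$. So $T_0$ is admissible, and Proposition~\ref{prop:minus} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Section~\ref{sec:balls}, each $[K_n]$ lies in $\ker\varphi$ and has order at most two. Since $8_{17}$ is negative-amphichiral, $2[J]=0$, and $J$ has the same branched covers as the slice knot $8_{17}\#8_{17}$. So $[J]\in\ker\varphi$ too. We must show that no connected sum $K$ of a nonempty subset of the five knots is slice. For $K=J$ this is proved in \cite{KL2}. Suppose then that $K$ is slice and has a summand $K_n$, and let $P$ be the metabolizer of Theorem~\ref{thm:KL}.

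The group $H_1(\Sigma_3(J))$ has order $13^4$ \cite{KL2}. With Lemma~\ref{lem:characters}, this shows that the $n$-primary part of $H_1(\Sigma_3(K))$ is $H_1(\Sigma_3(K_n))$. Hence the $n$-primary part of $P$ is an invariant metabolizer for $K_n$. By Propositions~\ref{prop:metabolizers} and~\ref{prop:obstructed}, it is annihilated by a nonzero character $\chi$ for which $\Delta_{K_n,\chi}$ is obstructed. Extend $\chi$ by zero over the other summands $K'$ of $K$. It then vanishes on $P$.

The twisted homology of a meridional annulus is killed by $T-1$, so the Mayer--Vietoris sequence gives
\[
\Delta_{K,\chi}\sim\Delta_{K_n,\chi}\prod_{K'}\Delta_{K',0}.
\]
Each $\Delta_{K',0}$ is a nonzero square up to $\sim$. For the Turk's head knots this is Proposition~\ref{prop:plus}. (A rational polynomial that is a square over $\mathbb C$ is a constant times a square over $\Q$, so the coefficient field is immaterial.) For $J$ it holds because the polynomial of the trivial character depends only on the Alexander polynomial \cite[Section 4]{HKL}, which gives $\Delta_{J,0}\sim(\Delta_{8_{17},0})^2$. Thus $\Delta_{K,\chi}$ is obstructed. This contradicts Theorem~\ref{thm:KL} and Lemma~\ref{lem:norm}.
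\end{proof}

\appendix
\section{The finite field calculations}\label{sec:data}

All values below lie in the field $\F$ specified by \eqref{eq:primes}. The arithmetic was carried out without software.

\subsection*{The character $\chi_+$}
The numbers $c_k=[\xi^k]$ satisfy $c_0=2$, $c_1=c$, $c_{k+1}=c\,c_k-c_{k-1}$ and $c_{n-k}=c_k$. In terms of these,
\[
\theta_k:=\theta(\xi^{k+1},\xi^k,\xi^{k-2})=4-c_{k+1}-c_k-c_{k-2}-c_{3k-1}+c_{2k+1}+c_{2k-1}+c_{2k-2}.
\]
The values are as follows, with $\theta_*$ in bold.
{\small
\[
\begin{array}{c|l}
n&c_1,\dots,c_m\\ \hline
7&-3,\,-6,\,-5\\
11&9,\,-7,\,14,\,4,\,-21\\
17&15,\,22,\,-20,\,13,\,14,\,-4,\,-7,\,33\\
23&-19,\,-52,\,48,\,-38,\,-11,\,-27,\,-24,\,-65,\,26,\,-18,\,42
\end{array}
\]
\[
\begin{array}{c|l}
n&\theta_0,\dots,\theta_{n-1}\\ \hline
7&2,\mathbf3,2,-2,6,2,2\\
11&2,-18,2,-7,2,-16,-1,20,\mathbf6,9,2\\
17&2,\mathbf{-6},2,-17,-19,29,2,33,17,-9,18,-5,12,21,-32,18,2\\
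23&2,40,2,5,38,-29,-11,15,2,20,-29,\mathbf3,24,47,-5,60,-59,58,-63,23,-63,10,2
\end{array}
\]}

\subsection*{The character $\chi_-$}
Write $(x,y)$ for $x+y\xi$; its norm is $x^2+cxy+y^2$. The points $s_0$ were found by a search, which plays no part in the proof. The entries of Table~\ref{tab:roots} come from running the $m$ steps of the recursion that defines $d$, at $s=-s_0$ and at $s=s_0(1+\varepsilon)$ with $\varepsilon^2=0$. The latter gives $d(s_0)+\varepsilon s_0d'(s_0)$.

The vanishing of $d(s_0)$ can also be checked one equation at a time. For $k\neq0$, eliminating $b_{\pm k}$ from (II$_k$) gives
\begin{equation}\label{eq:check}
(\xi^{2k}-1)a_{k+1}-\xi^{2k}a_k-s^{-1}a_{-k-1}+\xi^{-6k-5}(a_{k-1}+s\,a_{-k})=0.
\end{equation}
So $d(s_0)=0$ exactly when \eqref{eq:check}, with $s=s_0$ and indices in $\Z_n$, has a nonzero solution with $a_{-1}=-s_0a_0$. Here are such solutions, with $a_0=1$.
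{\footnotesize
\[
\begin{array}{c|cc|cc|cc|cc}
&\multicolumn{2}{c|}{n=7}&\multicolumn{2}{c|}{n=11}&\multicolumn{2}{c|}{n=17}&\multicolumn{2}{c}{n=23}\\
k&a_k&a_{-k}&a_k&a_{-k}&a_k&a_{-k}&a_k&a_{-k}\\ \hline
1&(-3,5)&(-5,-2)&(-19,3)&(-3,14)&(-5,-30)&(13,27)&(8,-34)&(-23,5)\\
2&(5,-4)&(1,-1)&(4,16)&(-5,1)&(-8,-9)&(-7,27)&(-41,-43)&(20,26)\\
3&(-4,-3)&(-2,6)&(6,21)&(-6,0)&(29,-1)&(-17,29)&(39,-54)&(-40,10)\\
4&&&(14,-5)&(2,9)&(20,-33)&(14,-29)&(1,26)&(-61,44)\\
5&&&(9,-5)&(15,1)&(-24,29)&(12,-22)&(-65,-37)&(58,43)\\
6&&&&&(23,0)&(10,-29)&(40,-46)&(28,65)\\
7&&&&&(-2,8)&(20,-23)&(6,23)&(5,55)\\
8&&&&&(15,10)&(13,-3)&(-59,-5)&(-68,16)\\
9&&&&&&&(12,30)&(23,48)\\
10&&&&&&&(39,-4)&(14,30)\\
11&&&&&&&(-46,-62)&(-20,55)
\end{array}
\]}

\end{document}
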